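\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\Po{\operatorname{Po}}
\newcommand\Bin{\operatorname{Bin}}
\newcommand\Var{\operatorname{Var}}
\newcommand\rk{\operatorname{rk}}
\newcommand\dtv{d_{\mathrm{TV}}}
\newcommand\op{o_{\mathrm p}}
\newcommand\Op{O_{\mathrm p}}
\newcommand\ga{\alpha}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm d}
\newcommand\kgr{\mathcal K_{\mathrm{gr}}}
\newcommand\klr{\mathcal K_{\mathrm{lr}}}

\begin{document}
\title[The largest clique in a power-law random graph]
{The limit law of the largest clique in a power-law random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega_n$ be the clique number of the Poissonian random graph $G(n,\ga)$, whose weights have a power-law tail with exponent $\ga$. Its limit law was known only for $\ga>2$; we treat all the remaining values. For $0<\ga<2$, $\omega_n$ is asymptotically Poisson in total variation, and we compute its mean with relative error $o(\log^{-2}n)$. A polynomial-time algorithm finds a clique with the same relative error, while the greedy algorithm does not. For $\ga=2$, $\omega_n$ converges in distribution to the clique number of an explicit infinite random graph.
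\end{abstract}

\maketitle

\section{Introduction}

Janson, {\L}uczak and Norros \cite{JLN} studied the clique number $\omega_n$ of the power-law random graph $G(n,\ga)$, a version of the model of Norros and Reittu \cite{NR}. They proved that
\begin{equation}\label{old}
\omega_n=(c+\op(1))\,n^{1-\ga/2}(\log n)^{-\ga/2}\qquad(0<\ga<2)
\end{equation}
with an explicit constant $c$, and that a greedy algorithm attains this size. They also showed that $\omega_n$ is tight for $\ga=2$, and found its limit distribution, which is supported on $\{2,3\}$, for $\ga>2$.

We determine the limit law for every $\ga\le2$ (Theorem~\ref{T1}). For $\ga<2$ it is Poisson, and we expand the mean two orders beyond \eqref{old}. At this precision the greedy algorithm is no longer optimal, but an algorithm based on leaf removal is (Theorem~\ref{T2}). The method also removes the logarithmic gap left in \cite{JLN} for the model with edge probabilities $\lambda_{ij}/(1+\lambda_{ij})$ (Theorem~\ref{T3}).

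We know of no earlier refinement of \eqref{old}. Bogerd, Castro and van der Hofstad \cite{BCH} proved two-point concentration of the clique number in rank-1 graphs with edge probabilities bounded away from~1, a condition that fails here. Expected numbers of cliques are studied in \cite{JLS,DHS}, and the order of the clique number in other power-law models in \cite{BK,BFK}. Yin \cite{Yin} considers a threshold model, in which the heavy vertices always form a clique and their number is binomial.

Our upper bound uses the interpolation method of Guerra and Toninelli \cite{GT} and Franz and Leone \cite{FL}, which has been applied to independent sets in \cite{BGT,LO}. The lower bound rests on the leaf removal of Karp and Sipser \cite{KS}; for the associated recursion on trees see also \cite{GNS}. The main difficulty is that the relevant part of the complement of $G(n,\ga)$ is asymptotically critical for leaf removal.

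\section{The model and the results}

Fix $a,b,\ga>0$. The vertices $1,\dots,n$ receive independent nonnegative weights $W_i$ with a common law satisfying
\begin{equation}\label{tail}
\P(W_i>w)=aw^{-\ga},\qquad w\ge w_0,
\end{equation}
for some $w_0>0$. Given the weights, the pairs $\{i,j\}$ are edges of $G(n,\ga)$ independently, with probabilities $1-e^{-\lambda_{ij}}$, where $\lambda_{ij}=bW_iW_j/n$. We put $x_i=W_i\sqrt{b/n}$, so that $\lambda_{ij}=x_ix_j$. Unspecified limits are as $n\to\infty$, whp means with probability tending to 1, $\dtv$ is the total variation distance, and $\gamma$ is Euler's constant.

For $\ga<2$ define $L$, $M$ and $K$ by
\begin{equation}\label{LMK}
e^LL^{1+\ga/2}=\ga ab^{\ga/2}n^{1-\ga/2},\qquad M=e^L,\qquad K=LM/\ga.
\end{equation}
Then $L\sim(1-\ga/2)\log n$, and for large $n$ the expected number of vertices with $x_i>\sqrt L$ is $K$. It is asymptotic to the right side of \eqref{old}, where $c=ab^{\ga/2}(1-\ga/2)^{-\ga/2}$.

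For $\ga=2$ let $G_\infty$ be the following random graph, of the type introduced by Caron and Fox \cite{CF}. Its vertices are the points of a Poisson process on $(0,\infty)$ with intensity $2abx^{-3}\dd x$, and points $x,y$ are joined independently with probability $1-e^{-xy}$.

\begin{theorem}\label{T1}
\textup{(i)} If $0<\ga<2$, then
\begin{equation}\label{po}
\dtv\bigl(\omega_n,\Po(\E\omega_n)\bigr)\to0,\qquad \Var\omega_n\sim\E\omega_n\sim K.
\end{equation}
In particular, $(\omega_n-\E\omega_n)/\sqrt K$ is asymptotically standard normal. Moreover,
\begin{equation}\label{mean}
\E\omega_n=K+\Bigl(\frac12-\gamma\Bigr)M+\bigl(c_\ga+o(1)\bigr)\frac ML,
\end{equation}
where $c_\ga=(1+\ga)\pi^2/12+(1+\ga/2)\gamma^2$.

\textup{(ii)} If $\ga=2$, then $\omega_n$ converges in distribution to $\omega(G_\infty)$. The limit is almost surely finite, and its support is $\{3,4,5,\dots\}$.
\end{theorem}

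Since $\sqrt K=o(M/L)$, the expansion \eqref{mean} holds for $\omega_n$ itself, with $\op(1)$ in place of $o(1)$. For instance, with $\Lambda=(1-\ga/2)\log n$, solving \eqref{LMK} gives
\[
\frac{\omega_n}{c\,n^{1-\ga/2}(\log n)^{-\ga/2}}
=1+\frac{\ga}{2\Lambda}\Bigl(\log\frac{\Lambda^{1+\ga/2}}{\ga ab^{\ga/2}}+1-2\gamma\Bigr)
+\Op\Bigl(\frac{\log^2\Lambda}{\Lambda^2}\Bigr).
\]

As in \cite{JLN}, algorithms may use the weights and the parameters. The greedy clique $\kgr$ is built by scanning the vertices from heaviest to lightest and keeping each one that is adjacent to all those kept so far.

\begin{theorem}\label{T2}
Let $0<\ga<2$. There is a polynomial-time algorithm that finds a clique $\klr$ in $G(n,\ga)$ with
\[
|\klr|=\bigl(1-\op(\log^{-2}n)\bigr)\omega_n.
\]
On the other hand, there is $\delta>0$ such that $|\kgr|\le(1-\delta/\log n)\,\omega_n$ whp.
\end{theorem}

\section{The case $\ga<2$: the mean}\label{Smean}

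For a graph $H$, let $\iota(H)$ be its independence number, and let $F(H)$ be the set of vertices that belong to every maximum independent set. We begin with three lemmas.

\begin{lemma}\label{Lint}
Let $H$ be a random graph on $\{1,\dots,n\}$ with independent edges of probabilities $q_{ij}$. Let $z>0$ and $\varphi_i\in[0,1]$. Obtain $H_t$ from $H$ by retaining, independently, each edge with probability $t$ and each vertex $i$ with probability $e^{-(1-t)z\varphi_i}$. Then
\[
\E\iota(H)\le\sum_ie^{-z\varphi_i}+\frac{(z+1/2)^2}2
-\int_0^1\sum_{i<j}(q_{ij}-\varphi_i\varphi_j)\P\bigl(i,j\in F(H_t)\bigr)\dd t.
\]
\end{lemma}

\begin{proof}
Adding a vertex $i$ raises $\iota$ by one if $i$ lies in $F$ of the new graph, and otherwise leaves it unchanged. Adding an edge $ij$ lowers $\iota$ by one if $i$ and $j$ lie in $F$ of the old graph, and otherwise leaves it unchanged. Also, $i,j\in F(H_t)$ implies that $ij$ is absent from $H_t$. Differentiating with respect to the vertex and edge probabilities, we obtain
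\[
\frac{\dd}{\dd t}\E\iota(H_t)\le z\sum_i\varphi_i\P\bigl(i\in F(H_t)\bigr)-\sum_{i<j}q_{ij}\P\bigl(i,j\in F(H_t)\bigr).
\]
With $Y=\sum_{i\in F(H_t)}\varphi_i$ we have
\[
zY-\sum_{i<j,\ i,j\in F(H_t)}\varphi_i\varphi_j\le zY-\frac{Y^2-Y}2\le\frac{(z+1/2)^2}2.
\]
Now integrate, noting that $H_1=H$ and $\E\iota(H_0)=\sum_ie^{-z\varphi_i}$.
\end{proof}

The next definition is a local form of leaf removal. An \emph{arc} is an ordered pair of adjacent vertices. No arc is $0$-free. For $k\ge1$, a vertex $v$ is \emph{$k$-free} if every neighbour $v'$ of $v$ has a neighbour $v''\ne v$ such that the arc $(v'',v')$ is $(k-1)$-free. An arc $(v,w)$ is \emph{$k$-free} if this holds for every neighbour $v'\ne w$ of $v$. By induction, $k$-free implies $(k+1)$-free.

\begin{lemma}\label{Lfree}
In a finite graph $H$, let $A$ be the set of $k$-free vertices and $B$ the set of edges whose two arcs are $k$-free.

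\textup{(i)} If $v\in A$ and the ball of radius $2k$ about $v$ induces a tree, then $v\in F(H)$.

\textup{(ii)} An independent set of size $|A|+|B|$ can be found in time polynomial in $k$ and the size of $H$.
\end{lemma}

\begin{proof}
(i) Put $v$ into a set $P$. For each neighbour $v'$ of $v$, put $v'$ into $Q$ and one vertex $v''$ as in the definition into $P$. Repeat with each arc $(v'',v')$ in the role of $v$, using its neighbours other than $v'$. The process ends within the ball. Then $P$ is independent, $Q$ is its neighbourhood, and $Q$ is perfectly matched to $P\setminus\{v\}$. An independent set $I$ that misses $v$ has at most $|Q|=|P|-1$ vertices in $P\cup Q$. Hence $(I\setminus Q)\cup P$ is a larger independent set.

(ii) Let $\rk(v,w)\le\infty$ be the least $j$ for which $(v,w)$ is $j$-free. We claim that
\begin{equation}\label{star}
\text{no path $v',v,w$ has both $\rk(v',v)$ and $\rk(v,w)$ finite.}
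\end{equation}
Indeed, $v'$ would have a neighbour $v''\ne v$ with $\rk(v'',v')<\rk(v,w)$. The path $v'',v',v$ would then be a counterexample with a smaller sum of ranks. It follows from \eqref{star} that no arc of finite rank ends in $A$, and that $B$ is a matching disjoint from $A$.

From each edge $vw\in B$ select one end $v$ with $\rk(v,w)\le\rk(w,v)$. Let $I$ consist of $A$ and the selected vertices. Suppose that $v,v'\in I$ are adjacent. Then $vv'\notin B$, so $v'$ has a neighbour $v''\ne v$ with $\rk(v'',v')<\infty$. Thus $v'\notin A$, so $v'$ was selected from an edge $v'w'$, and \eqref{star} forces $v''=w'$. By symmetry $v$ was selected from an edge $vw$. Since $v''$ can be chosen with $\rk(v'',v')<\rk(v,w)$, we get
\[
\rk(v',w')\le\rk(w',v')<\rk(v,w).
\]
By symmetry $\rk(v,w)<\rk(v',w')$ as well, a contradiction. So $I$ is independent, and the definitions compute it in $k$ rounds.
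\end{proof}

Suppose next that each of $n\ge M$ vertices is, independently, either discarded or given a real label, the probability of a label in $\dd u$ being $(M/n)\nu(\dd u)$. Join vertices with labels $u,v$ with probability $\tau(u,v)/M$. Let $T(u)$ be the branching process tree with root label $u$ in which the labels of the children of a vertex labelled $w$ form a Poisson process of intensity $\tau(w,v)\nu(\dd v)$.

\begin{lemma}\label{Ltree}
Suppose that $\tau\le\Delta$ and $\sup_u\int\tau(u,v)\nu(\dd v)\le\Delta$, where $\Delta\ge2$, and that $r\ge1$ satisfies $\Delta^r=M^{o(1)}$. Condition on vertices $1,2$ having labels $u,v$, and ignore a possible edge between them. There is a coupling in which, with probability $1-O(M^{-1/4})$, their balls of radius $r$ are disjoint trees equal to the first $r$ generations of independent copies of $T(u)$ and $T(v)$. The same holds for one vertex.

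The root of $T(u)$ is $k$-free with probability $e^{-f_{2k-1}(u)}$, where
\begin{equation}\label{rec}
f_0=0,\qquad f_{j+1}(u)=\int\tau(u,v)e^{-f_j(v)}\nu(\dd v).
\end{equation}
\end{lemma}

\begin{proof}
Explore the balls breadth first, stopping if more than $m=M^{1/3}$ vertices are found. Given the history, the undiscovered vertices are independent, and the law of each has density $1+O(m\Delta/M)$ with respect to its original law. Hence the labels of the new neighbours of a vertex labelled $w$ form a binomial point process of intensity $(1+O(m\Delta/M))\tau(w,v)\nu(\dd v)$. This is within $O(m\Delta^2/M)$ of the required Poisson process in total variation. Any further pair of discovered vertices is joined with probability at most $\Delta/M$. The first $r$ generations of the trees have more than $m$ vertices with probability $O(\Delta^r/m)$. So the coupling fails with probability $O(m^2\Delta^2/M+\Delta^r/m)=O(M^{-1/4})$.

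For $k\ge2$, the root is $k$-free exactly when each of its children has a child that is $(k-1)$-free in its own subtree. It is $1$-free exactly when it has no children. The formula follows by induction.
\end{proof}

From now on $H$ is the complement of $G(n,\ga)$, so $\omega_n=\iota(H)$. Give vertex $i$ the \emph{label} $u_i=(\sqrt L/x_i)^L\in(0,\infty]$; heavy vertices have small labels. Put
\[
\beta=\ga/L,\qquad\mu(\dd u)=u^{\beta-1}\dd u,\qquad
\kappa(u,v)=\exp\bigl(L-L(uv)^{-1/L}\bigr).
\]
By \eqref{tail} and \eqref{LMK}, for large $n$ we have $n\P(u_i\in\dd u)=M\mu(\dd u)$ on $(0,L^2]$. Vertices labelled $u,v$ are adjacent in $H$ with probability $\kappa(u,v)/M$. The function $\kappa$ is increasing in each variable, and
\begin{equation}\label{kap}
\kappa(u,v)\le uv,\qquad L\bigl(uv-\kappa(u,v)\bigr)\to\tfrac12uv\log^2(uv)\quad\text{for fixed }u,v.
\end{equation}
If $\xi,\xi'$ are independent standard exponential variables, then $\log\xi$ has mean $-\gamma$ and variance $\pi^2/6$. Hence
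\begin{equation}\label{logs}
\E\log^2\xi=\gamma^2+\frac{\pi^2}6,\quad
\E\log^2(\xi/\xi')=\frac{\pi^2}3,\quad
\E\log^2(\xi\xi')=4\gamma^2+\frac{\pi^2}3.
\end{equation}
Since $\Gamma(\beta)=1/\beta-\gamma+(\gamma^2/2+\pi^2/12)\beta+O(\beta^2)$ and $M/\beta=K$, the claim \eqref{mean} is equivalent to
\begin{equation}\label{goal}
\frac{\E\omega_n}M=\Gamma(\beta)+\frac12+\frac{\gamma^2+\pi^2/12+o(1)}L.
\end{equation}

\begin{proof}[Proof of the upper bound in \eqref{goal}]
Apply Lemma~\ref{Lint} conditionally on the weights, with $\varphi_i=e^{-x_i^2/2}$ and $z=\sqrt M$, and take expectations. Note that $q_{ij}=e^{-x_ix_j}\ge\varphi_i\varphi_j$, and that $z\varphi_i=g(u_i)$, where
\[
g(u)=\exp\bigl(\tfrac L2(1-u^{-2/L})\bigr).
\]
The function $g$ is increasing, and $g(u)\ge u/2$ on $[1,L^2]$ for large $n$. By Taylor's formula,
\begin{equation}\label{g}
0\le L(u-g(u))\le u\log^2u\cdot\max(1,u^{-2/L}),\qquad L(u-g(u))\to u\log^2u.
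\end{equation}
Labels above $L^2$ contribute at most $ne^{-L^2/2}=o(1)$ to $\E\sum_ie^{-g(u_i)}$. For the others, use $e^{-g(u)}-e^{-u}\le(u-g(u))e^{-g(u)}$, dominated convergence and \eqref{logs}. This gives
\begin{equation}\label{up1}
\frac1M\E\sum_ie^{-g(u_i)}\le\Gamma(\beta)+\frac{\gamma^2+\pi^2/6+o(1)}L.
\end{equation}
The second term in Lemma~\ref{Lint} is $M/2+O(\sqrt M)$.

To treat the third, let $\pi_t(u,v)$ be the probability that $1,2\in F(H_t)$, given $u_1=u$ and $u_2=v$. We claim that for fixed $t\in(0,1)$ and $u,v>0$,
\begin{equation}\label{pit}
\liminf\pi_t(u,v)\ge e^{-u-v}.
\end{equation}
Whp $H_t$ has no vertex with label above $L^2$, since $ne^{-(1-t)L^2/2}\to0$, and whp it has no edge $12$. Fix $k$ and apply Lemma~\ref{Ltree} with $\nu(\dd w)=e^{-(1-t)g(w)}\mu(\dd w)$ on $(0,L^2]$, $\tau=t\kappa$, $\Delta=2L^4$ and $r=2k$. By induction and dominated convergence, $f_j(u)\to t\theta_ju$, where
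\[
\theta_0=0,\qquad\theta_{j+1}=\int_0^\infty e^{-(1-t+t\theta_j)w}\dd w=\frac1{1-t+t\theta_j}.
\]
Vertices $1$ and $2$ are both retained with probability tending to $e^{-(1-t)(u+v)}$. So Lemma~\ref{Lfree}(i) gives
\[
\liminf\pi_t(u,v)\ge e^{-(1-t+t\theta_{2k-1})(u+v)}.
\]
Each step of the recursion multiplies $(\theta_j-1)/(t\theta_j+1)$ by $-t$. Hence $\theta_j\to1$, which proves \eqref{pit}.

The integral subtracted in Lemma~\ref{Lint} has expectation at least
\[
\frac M2\Bigl(1-\frac1n\Bigr)\int_0^1\iint_{(0,L^2]^2}\bigl(\kappa(u,v)-g(u)g(v)\bigr)\pi_t(u,v)\,\mu(\dd u)\mu(\dd v)\dd t.
\]
The integrand is nonnegative, and $L(\kappa(u,v)-g(u)g(v))\to\frac12uv\log^2(u/v)$ by \eqref{kap} and \eqref{g}. By Fatou's lemma, \eqref{pit} and \eqref{logs}, the expression is at least $(\pi^2/12-o(1))M/L$. Together with \eqref{up1}, this proves the upper bound.
\end{proof}

For the lower bound we discard the labels above
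\[
U=\log L-\tfrac12\log\log L.
\]
This choice gives
\begin{equation}\label{U}
e^{-U}/U=o(1/L),\qquad Ue^{-U}\sim U^{3/2}/L.
\end{equation}
The first relation will make the loss negligible, and the second will make the recursion \eqref{rec} contract. Put
\[
J=[L^{-2},U],\qquad k=\lceil6L/\sqrt U\rceil,\qquad
Sh(u)=\int_J\kappa(u,v)h(v)\mu(\dd v).
\]

\begin{lemma}\label{Lcon}
Let $f_0=0$ and $f_{j+1}=Se^{-f_j}$. Then $f=f_{2k-1}$ satisfies, uniformly on $J$,
\[
Se^{-f}=(1+O(L^{-2}))f,\qquad f(u)=(1+O(L^{-2/3}))u.
\]
\end{lemma}

\begin{proof}
Let $\eps=U^4/L$. Uniformly for $u,v\in J$ we have $\kappa(u,v)=(1+O(\eps))uv$, $v^\beta=1+O(\eps)$, and
\[
u\,\partial_u\log\kappa=v\,\partial_v\log\kappa=(uv)^{-1/L}\in[1-5U/L,\,1+5U/L].
\]
Let $\mathcal R$ be the set of positive $C^1$ functions $p$ on $J$ with $|up'(u)/p(u)-1|\le5U/L$ and $p(1)\le2U$. It contains $f_j$ for all $j\ge1$, and it is closed under weighted geometric means.

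Let $p\in\mathcal R$ and $\theta=p(1)$. Then $p(v)=(1+O(U^2/L))\theta v$ and $\theta v\le2U^2$, so $e^{-p(v)}=(1+O(\eps))e^{-\theta v}$. Therefore
\begin{equation}\label{S}
Se^{-p}(u)=(1+O(\eps))\,u\,\frac{1-e^{-\theta U}}\theta.
\end{equation}
The last fraction is at least $1/(3U)$, so the lower endpoint of $J$ affects only the error term. Next use $p(v)=(1+O(U/L))vp'(v)$ and integrate by parts:
\begin{multline*}
S(pe^{-p})(u)=\bigl(1+O(U/L)\bigr)\Bigl(\bigl[-\kappa(u,v)v^\beta e^{-p(v)}\bigr]_{v=L^{-2}}^{v=U}\\
+\int_J\bigl((uv)^{-1/L}+\beta\bigr)\kappa(u,v)e^{-p(v)}\mu(\dd v)\Bigr).
\end{multline*}
The boundary term at $L^{-2}$ is at most $uL^{-2}$, and the one at $U$ is $-(1+O(\eps))uUe^{-\theta U}$. Dividing by \eqref{S}, we find
\begin{equation}\label{lip}
\frac{S(pe^{-p})(u)}{Se^{-p}(u)}\le1+O(U/L)-(1-o(1))\frac{\theta U}{e^{\theta U}-1},
\end{equation}
uniformly in $p\in\mathcal R$ and $u\in J$.

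For $j\ge1$ let $D_j=\sup_J|\log(f_{j+1}/f_j)|$, and let $p_s=f_j^{1-s}f_{j+1}^s\in\mathcal R$ for $0\le s\le1$. Then
\[
\Bigl|\frac{\dd}{\dd s}\log Se^{-p_s}(u)\Bigr|\le D_j\,\frac{S(p_se^{-p_s})(u)}{Se^{-p_s}(u)}.
\]
By \eqref{S}, $f_j(1)f_{j+1}(1)\le1+O(\eps)$. Since $p_s(1)$ is monotone in $s$, we have $p_s(1)\le1+O(\eps)$ on at least half of $[0,1]$. For those $s$, the last fraction in \eqref{lip} is at least $(1-o(1))U^{3/2}/L$, by \eqref{U} and $\eps U\to0$. Integrating over $s$ gives, for large $n$ and all $j\ge1$,
\[
D_{j+1}\le\Bigl(1-\frac{U^{3/2}}{3L}\Bigr)D_j.
\]
Since $f_1(1)\sim U$ and $f_2(1)\sim1/U$, we have $D_1=O(\log U)$. Thus $D_{2k-1}=O(e^{-4U}\log U)=O(L^{-2})$, which is the first assertion.

With $\theta=f(1)$, \eqref{S} now gives $\theta^2=(1+O(\eps))(1-e^{-\theta U})$. If $\theta U\le1$, this implies $\theta\ge U/2$, which is absurd. So $\theta U>1$, and hence $\theta\ge3/4$. Then $e^{-\theta U}=O(L^{-2/3})$, so $\theta=1+O(L^{-2/3})$, and the second assertion follows.
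\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{goal} and of Theorem~\ref{T2}]
Apply Lemma~\ref{Lfree}(ii), with the above $k$, to the subgraph of $H$ induced by the labels in $J$. Add to the resulting set every vertex with label below $L^{-2}$ that has no $H$-neighbour with label at most $U$. This produces, in polynomial time, an independent set of $H$, that is, a clique $\klr$ of $G(n,\ga)$. By \eqref{kap}, the expected number of added vertices is
\begin{equation}\label{added}
M\mu\bigl((0,L^{-2})\bigr)-O(MU/L^2).
\end{equation}

Lemma~\ref{Ltree} applies with $\nu=\mu|_J$, $\tau=\kappa$, $\Delta=2U^2$ and $r=2k$, because
\[
\Delta^r=\exp\bigl(O(L\log U/\sqrt U)\bigr)=M^{o(1)}.
\]
Let $f$ be as in Lemma~\ref{Lcon}, let $h=e^{-f}$, and write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(J,\mu)$. Using one root to count $A$ and two roots to count $B$, we obtain
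\begin{equation}\label{AB}
\frac{\E(|A|+|B|)}M=\langle h,1\rangle+\frac12\langle h,Sh\rangle+O(M^{-1/5}).
\end{equation}
Put $\rho(u)=e^{-u}$ and $d(u)=f(u)-u=O(L^{-2/3}u)$, so that $h=\rho\,(1-d+O(d^2))$. By \eqref{kap}, $\langle h-\rho,S(h-\rho)\rangle=O(L^{-4/3})$. Since $S$ is symmetric and $Sh=(1+O(L^{-2}))f$, it follows that
\begin{align*}
\langle h,1\rangle&=\langle\rho,1-d\rangle+O(L^{-4/3}),\\
\tfrac12\langle h,Sh\rangle&=\langle\rho,f\rangle-\tfrac12\langle\rho,S\rho\rangle+O(L^{-4/3}).
\end{align*}
Let $m=\int_Jue^{-u}\mu(\dd u)=1+O(U/L)$. The terms in $d$ cancel, so \eqref{AB} equals
\[
\langle\rho,1\rangle+m-\frac{m^2}2+\frac12\iint_{J^2}\bigl(uv-\kappa(u,v)\bigr)e^{-u-v}\mu(\dd u)\mu(\dd v)+O(L^{-4/3}).
\]
Here $m-m^2/2=1/2+O(U^2/L^2)$. By \eqref{kap}, \eqref{logs} and Fatou's lemma, the term with the double integral is at least $(\gamma^2+\pi^2/12-o(1))/L$. Finally, by \eqref{U},
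\[
\mu\bigl((0,L^{-2})\bigr)+\langle\rho,1\rangle\ge\Gamma(\beta)-\int_U^\infty e^{-u}\mu(\dd u)=\Gamma(\beta)-o(1/L).
\]
Adding \eqref{added}, we see that $\E|\klr|/M$ is at least the right side of \eqref{goal}. This proves \eqref{goal}, and shows that $\E(\omega_n-|\klr|)=o(M/L)$. As $M/L=\ga K/L^2$, Markov's inequality and \eqref{old} give the first part of Theorem~\ref{T2}.

For the second part, fix $R\ge2$ and let $H[R]$ be the subgraph of $H$ induced by the labels at most $R$. Let $X_R$ be the number of its components that are three-vertex paths whose middle vertex has the smallest label. The greedy algorithm takes one vertex from such a component, where two are possible. Hence $\kgr$ has at most $\omega_n-X_R$ vertices in $H[R]$. Lemma~\ref{Ltree} with $r=2$ gives the first two moments of $X_R$, and Chebyshev's inequality yields
\[
\frac{X_R}M=\frac12\int_0^R\!\int_u^R\!\int_u^Rue^{-R(u+v+w)}\dd v\dd w\dd u+\op(1)\ge c_1R^{-4}+\op(1),
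\]
where $c_1>0$ is absolute.

In the same way, whp $H[1]$ has at least $M/4$ isolated vertices with labels in $[1/2,1]$, because $\int_{1/2}^1e^{-u}\dd u/u>1/4$. All of them belong to $\kgr$. Given $H[R]$, a vertex with label $v>R$ has no $H$-neighbour among them with probability at most $e^{-\kappa(1/2,v)/4}$, independently of the other such vertices. For large $n$ we have $\kappa(1/2,v)\ge\min(v,L^2)/4$ for $v\ge1$. So whp $\kgr$ has at most $40Me^{-R/16}$ vertices outside $H[R]$. Taking $R$ large, we get $\omega_n-|\kgr|\ge c_2M$ whp, for some $c_2>0$. This completes the proof, since $M=\ga K/L$.
\end{proof}

\section{The case $\ga<2$: the distribution}\label{Slaw}

We use the Efron--Stein inequality in the following form \cite[Section 3.1]{BLM}. If $X$ is a square-integrable function of independent variables, and $X_i$ does not depend on the $i$th of them, then $\Var X\le\sum_i\E(X-X_i)^2$. For us the $i$th variable consists of $W_i$ and the uniform random numbers that decide the pairs $\{j,i\}$ with $j<i$. The variable $X_i$ is computed after deleting vertex $i$.

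\begin{proof}[Proof of \eqref{po}]
Put $y_i=x_i/\sqrt L$, so that $i$ and $j$ are nonadjacent in $G(n,\ga)$ with probability $M^{-y_iy_j}$. Let $V(s,t)=\{i:s<y_i\le t\}$, including the vertices of weight zero when $s=0$. Let $\omega(s,t)$ be the clique number of the subgraph induced by $V(s,t)$. We use only the following facts, for fixed $s>0$:
\begin{equation}\label{facts}
\E|V(s,\infty)|\sim Ks^{-\ga},\qquad K=M^{1+o(1)}=n^{1-\ga/2+o(1)}.
\end{equation}
As in \cite{JLN}, a first moment estimate controls the light vertices. With $\ell=\lceil4M^{s^2}\log n\rceil+1$,
\[
\P(\omega(0,s)\ge\ell)\le n^\ell\exp\Bigl(-M^{-s^2}\binom\ell2\Bigr)\le n^{-\ell},
\]
and consequently
\begin{equation}\label{light}
\E\,\omega(0,s)^2\le M^{2s^2+o(1)}.
\end{equation}

\emph{The central limit theorem.} Let $G^*$ be the subgraph induced by $V(1/10,\infty)$, and let $F^*$ be the set of vertices that belong to all its maximum cliques. Put $X=\omega(G^*)-|V(1,\infty)|$. Deleting vertex $i$ decreases $X$ by $\mathbf 1\{i\in F^*\}-\mathbf 1\{y_i>1\}$. Hence
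\[
\Var X\le\E|F^*\mathbin\triangle V(1,\infty)|.
\]
Fix $\eps\in(0,1/2)$. Since $F^*$ is a clique, \eqref{facts} and \eqref{light} give
\[
\E|F^*\setminus V(1,\infty)|\le\E\omega(0,1-\eps)+\E|V(1-\eps,1)|=O(\eps K)+o(K).
\]
Now condition on $y_i>1+\eps$, and choose a maximum clique $C$ of $G^*-i$ as a function of that graph. If $i$ is adjacent to all of $C$, then $i\in F^*$. So the conditional probability that $i\notin F^*$ is at most
\[
\E\sum_{j\in C}M^{-(1+\eps)y_j}.
\]
The terms with $y_j>1$ contribute $O(KM^{-1-\eps})=o(1)$. Split $(1/10,1]$ into finitely many intervals $(s,s']$ of length at most $\eps/20$. By \eqref{light}, each interval contributes at most
\[
M^{s'^2-(1+\eps)s+o(1)}\le M^{-\eps/20+o(1)}=o(1).
\]
Therefore $\E|V(1,\infty)\setminus F^*|\le\E|V(1,1+\eps)|+o(K)=O(\eps K)+o(K)$.

Since $\eps$ is arbitrary, $\E|F^*\mathbin\triangle V(1,\infty)|=o(K)$. In particular $\E\omega_n\ge\E|F^*|\sim K$. The bound $\omega_n\le\omega(0,1-\eps)+|V(1-\eps,\infty)|$ then shows that $\E\omega_n\sim K$. Moreover, $0\le\omega_n-\omega(G^*)\le\omega(0,1/10)$, so by \eqref{light},
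\[
\Var\bigl(\omega_n-|V(1,\infty)|\bigr)=o(K).
\]
The variable $|V(1,\infty)|$ is binomial with mean and variance asymptotic to $K$. Hence $\Var\omega_n\sim K$, and $(\omega_n-\E\omega_n)/\sqrt K$ is asymptotically standard normal.

\emph{An independent summand.} The following statements hold whp.
\begin{enumerate}
\item[(a)] Every vertex of $V(5,\infty)$ is adjacent to all other vertices of $V(1/2,\infty)$, and every vertex of $V(21,\infty)$ is adjacent to all other vertices of $V(1/10,\infty)$.
\item[(b)] $\omega(0,1/2)<M^{1/3}$.
\item[(c)] Every vertex of $V(0,1/10)$ has at least $M^{1/3}$ non-neighbours in $V(5,6)$.
\end{enumerate}
For (a), the expected number of exceptional pairs is $O(K^2M^{-2.1})=o(1)$. Statement (b) follows from \eqref{light}. For (c), whp $|V(5,6)|=M^{1+o(1)}$, and each pair in question is a non-edge with probability at least $M^{-0.6}$. Chernoff's inequality and a union bound over $n$ vertices then apply.

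Assume (a)--(c), and let $C$ be a maximum clique. By (a), $(C\setminus V(0,1/2))\cup V(5,\infty)$ is a clique. So (b) gives $|V(5,\infty)\setminus C|<M^{1/3}$, and then (c) shows that $C$ misses $V(0,1/10)$. Using (a) again, we conclude that whp
\[
\omega_n=|V(21,\infty)|+\omega(1/10,21).
\]
The number of vertices of $G^*$ is $\Bin(n,p)$ with $p=O(K/n)\to0$. Replacing it by a $\Po(np)$ variable costs at most $p$ in total variation, and makes the two summands independent. Thus $\dtv(\omega_n,Z+Y)\to0$, where $Y$ is integer valued and $Z$ is an independent Poisson variable with mean asymptotic to $21^{-\ga}K$.

\emph{Total variation.} We finish with a smoothing argument of a standard kind; see \cite{RR}. Let $Q=Z+Y$ and let $Q'$ have law $\Po(\E\omega_n)$. They satisfy the same central limit theorem, so their distribution functions differ uniformly by $o(1)$. Also $\dtv(Q,Q+1)\le\dtv(Z,Z+1)=O(K^{-1/2})$, and likewise for $Q'$.

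Let $D$ be independent of these variables and uniform on $\{0,\dots,\ell-1\}$, where now $\ell=\lceil\eps\sqrt K\rceil$. Adding $D$ changes the law of $Q$ or $Q'$ by $O(\eps)$ in total variation. Since $\P(Q+D=j)=\P(j-\ell<Q\le j)/\ell$, the point probabilities of $Q+D$ and $Q'+D$ differ uniformly by $o(K^{-1/2})$. Both variables are $\E\omega_n+\Op(\sqrt K)$, so $\dtv(Q+D,Q'+D)\to0$. Letting $\eps\to0$ proves \eqref{po}.
\end{proof}

\section{The case $\ga=2$}

\begin{proof}[Proof of Theorem~\ref{T1}\textup{(ii)}]
Write $G_n=G(n,2)$. For $n\le\infty$, let $G_n^\delta$ be the subgraph of $G_n$ induced by the vertices with $x>\delta$. For fixed $\delta$ and large $n$, the graph $G_n^\delta$ has $\Bin(n,ab\delta^{-2}/n)$ vertices, and given this number it has the same law as $G_\infty^\delta$. Hence the unlabelled graph $G_n^\delta$ converges to $G_\infty^\delta$ in total variation.

By \eqref{tail}, $n\P(x_i>y)=O(y^{-2})$ uniformly in $n$ and $y>0$. So $n\E(x_i^3;\,x_i\le y)=O(y)$. As in \cite{JLN}, four vertices form a clique with conditional probability at most $x_i^3x_j^3x_k^3x_l^3$. Distinguishing whether some $x_i$ exceeds $R=\delta^{-1/5}$, we get, for $\delta<1$,
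\begin{equation}\label{K4}
\P(G_n\text{ has a $K_4$ not contained in }G_n^\delta)=O(R^{-2}+\delta R^3)=O(\delta^{2/5}).
\end{equation}
The same calculation applies to $G_\infty$. Thus $G_\infty$ almost surely has finitely many copies of $K_4$, and $\omega(G_\infty)<\infty$.

The interval $(\delta,2\delta]$ contains $\Po(3ab/(4\delta^2))$ vertices of $G_\infty$, joined with probabilities at least $1-e^{-\delta^2}$. They span a triangle with probability bounded away from zero as $\delta\to0$, by the Poisson limit law for triangles in $G(m,c/m)$. These events are independent for $\delta=2^{-j}$, so $G_\infty$ almost surely contains a triangle. If $G_n^\delta$ contains a triangle and the event in \eqref{K4} fails, then $\omega(G_n)=\omega(G_n^\delta)$. Letting first $n\to\infty$ and then $\delta\to0$ proves convergence in distribution.

Finally, fix $k\ge3$. With positive probability, $G_\infty^\delta$ is a $k$-clique whose points all lie in $(1,2]$. Conditionally on this event, the expected number of copies of $K_4$ that use a point of $(0,\delta]$ is $O_k(\delta)$, which is less than 1 for small $\delta$. Hence $\P(\omega(G_\infty)=k)>0$.
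\end{proof}

\section{Final remarks}

\subsection{Regularly varying weights}
The proof of \eqref{po} uses only \eqref{facts}. It therefore holds whenever $\P(W_i>w)$ is regularly varying with index $-\ga$, where $0<\ga<2$. One takes $L=(1-\ga/2)\log n$, $M=e^L$ and $K=n\P(x_i>\sqrt L)$. The expansion \eqref{mean} does use the exact form of the tail.

\subsection{The model $\lambda_{ij}/(1+\lambda_{ij})$}
For these edge probabilities, the bounds on the clique number stated in \cite{JLN} differ by a factor $(\log n)^{\ga/(2+\ga)}$. The lower one has the right order.

\begin{theorem}\label{T3}
If $0<\ga<2$ and the edge probabilities are $\lambda_{ij}/(1+\lambda_{ij})$, then $\E\omega_n=\Theta(n^{(2-\ga)/(2+\ga)})$, and $\omega_n/\E\omega_n\to1$ in probability.
\end{theorem}

\begin{proof}
Define $z$ by $z^{2+\ga}=n^{1-\ga/2}$, so that $z^2=n^{(2-\ga)/(2+\ga)}$ and $n\P(x_i>y)=O(z^{2+\ga}y^{-\ga})$ for all $y>0$. The non-edge probabilities satisfy $1/(1+x_ix_j)\ge\varphi_i\varphi_j$ with $\varphi_i=1/(1+x_i)$. If $\xi$ is an independent standard exponential variable, then
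\[
n\E e^{-z\varphi_1}=n\P(1+x_1>z/\xi)\le ne^{-z/2}+n\P\bigl(x_1>z/(2\xi)\bigr)=O(z^2).
\]
Lemma~\ref{Lint} gives $\E\omega_n=O(z^2)$.

For fixed $R$, the expected number of vertices with $x_i>Rz$ is $m=ab^{\ga/2}R^{-\ga}z^2$. The expected number of non-edges among them is at most $m^2/(Rz)^2$, which is at most $m/2$ if $R$ is large. Deleting one end of each non-edge gives $\E\omega_n\ge m/2$. Finally, deleting a vertex changes $\omega_n$ only if that vertex lies in every maximum clique. So the Efron--Stein inequality gives $\Var\omega_n\le\E\omega_n$, and Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Open questions}
The error term in \eqref{mean} is much larger than the standard deviation $\sqrt K$. We therefore cannot replace $\E\omega_n$ in \eqref{po} by an explicit expression. Nor do we know whether a maximum clique can be found exactly in polynomial time when $\ga<2$. The term $\beta$ in the integration by parts in Lemma~\ref{Lcon} suggests that, without the cutoff $U$, the recursion \eqref{rec} is slightly unstable. If so, both questions resemble the independent set problem in $G(m,c/m)$ just above the Karp--Sipser threshold $c=e$.

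\begin{thebibliography}{99}

\bibitem{BGT} M. Bayati, D. Gamarnik and P. Tetali, Combinatorial approach to the interpolation method and scaling limits in sparse random graphs. \emph{Ann. Probab.} \textbf{41} (2013), 4080--4115.

\bibitem{BFK} T. Bl\"asius, T. Friedrich and A. Krohmer, Cliques in hyperbolic random graphs. \emph{Algorithmica} \textbf{80} (2018), 2324--2344.

\bibitem{BK} M. Bloznelis and V. Kurauskas, Large cliques in sparse random intersection graphs. arXiv:1302.4627.

\bibitem{BCH} K. Bogerd, R. M. Castro and R. van der Hofstad, Cliques in rank-1 random graphs: the role of inhomogeneity. \emph{Bernoulli} \textbf{26} (2020), 253--285.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CF} F. Caron and E. B. Fox, Sparse graphs using exchangeable random measures. \emph{J. R. Stat. Soc. Ser. B} \textbf{79} (2017), 1295--1366.

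\bibitem{DHS} F. Daly, A. Haig and S. Shneer, Asymptotics for cliques in scale-free random graphs. arXiv:2008.11557.

\bibitem{FL} S. Franz and M. Leone, Replica bounds for optimization problems and diluted spin systems. \emph{J. Stat. Phys.} \textbf{111} (2003), 535--564.

\bibitem{GNS} D. Gamarnik, T. Nowicki and G. Swirszcz, Maximum weight independent sets and matchings in sparse random graphs. Exact results using the local weak convergence method. \emph{Random Struct. Alg.} \textbf{28} (2006), 76--106.

\bibitem{GT} F. Guerra and F. L. Toninelli, The thermodynamic limit in mean field spin glass models. \emph{Comm. Math. Phys.} \textbf{230} (2002), 71--79.

\bibitem{JLN} S. Janson, T. {\L}uczak and I. Norros, Large cliques in a power-law random graph. \emph{J. Appl. Probab.} \textbf{47} (2010), 1124--1135.

\bibitem{JLS} A. J. E. M. Janssen, J. S. H. van Leeuwaarden and S. Shneer, Counting cliques and cycles in scale-free inhomogeneous random graphs. \emph{J. Stat. Phys.} \textbf{175} (2019), 161--184.

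\bibitem{KS} R. M. Karp and M. Sipser, Maximum matchings in sparse random graphs. \emph{Proc. 22nd IEEE Symposium on Foundations of Computer Science} (1981), 364--375.

\bibitem{LO} M. Lelarge and M. Oulamara, Replica bounds by combinatorial interpolation for diluted spin systems. arXiv:1708.02457.

\bibitem{NR} I. Norros and H. Reittu, On a conditionally Poissonian graph process. \emph{Adv. Appl. Probab.} \textbf{38} (2006), 59--75.

\bibitem{RR} A. R\"ollin and N. Ross, Local limit theorems via Landau--Kolmogorov inequalities. \emph{Bernoulli} \textbf{21} (2015), 851--880.

\bibitem{Yin} M. Yin, Remarks on power-law random graphs. arXiv:2008.05625.

\end{thebibliography}

\end{document}
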